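# Jacquet modules and cohomology groups of the Deligne–Carayol model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Boyer's description, degree by degree, of the $\ell$-adic cohomology of the Lubin–Tate tower in equal characteristic. The Jacquet modules of this cohomology are expressed through towers of smaller height and an explicit Igusa variety. Purity on the Igusa variety then fixes the degree in which each representation occurs. Apart from the cuspidal case, which is taken as known, the argument is local.

## Introduction

**0.1.** — Let $K=\mathbb F_q((\varpi))$, with ring of integers $\mathfrak o$ and Weil group $W$, and let $\ell$ be a prime not dividing $q$. Put $G_d=GL_d(K)$, and let $D_d$ be the central division algebra of invariant $1/d$. The vanishing cycles of the deformation spaces of a formal $\mathfrak o$-module of height $d$ give representations $\mathcal U^{d,i}$ of $G_d\times D_d^\times\times W$.

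For an irreducible representation $\rho$ of $D_d^\times$, write $\mathcal U^{d,i}(\rho)$ for its multiplicity space. A tilde means that the action of $G_d$ is composed with $\gamma\mapsto{}^t\gamma^{-1}$. Denote by $L$ and $\mathrm{JL}$ the Langlands and Jacquet–Langlands correspondences, and by $\nu$ the absolute value of the determinant or of the reduced norm. The case $d=2$ is due to Carayol [Ca], and the cuspidal part for all $d$ to Boyer [B1]. The complete answer is the main theorem of [B2].

**Theorem** ([B2, IV.3.1.1]). *Let $d=sg$, let $\pi$ be an irreducible cuspidal representation of $G_g$, and let $\rho=\mathrm{JL}^{-1}(\mathrm{St}_s(\pi))$. For $0\le i<s$,*
$$\widetilde{\mathcal U}^{d,d-s+i}(\rho)\simeq[\overleftarrow{i},\overrightarrow{s-i-1}]_\pi\boxtimes L(\pi)\Bigl(-\frac{d-s+2i}{2}\Bigr),$$
*and the other degrees vanish. Here $[\overleftarrow{i},\overrightarrow{s-i-1}]_\pi$ is the unique irreducible quotient of $\mathrm{Speh}_{s-i}(\pi\nu^{-i/2})\times\mathrm{St}_i(\pi\nu^{(s-i)/2})$.*

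Every irreducible $\rho$ is of this form.

**0.2.** — The proof in [B2], like its $p$-adic counterpart [B3], is global and has two stages. First, point counts on Igusa varieties and the Selberg trace formula are used to decompose the perverse sheaf of nearby cycles in a Grothendieck group. Then the differentials of several spectral sequences are determined, by hard Lefschetz or by the Zelevinsky involution. The simplest proof known to us is [B4], which shortens the second stage by means of the mirabolic group and keeps the first.

**0.3.** — The proof below needs neither stage. For $d=h+e$, the quotient of the tower by the unipotent radical of type $(h,e)$ is a twisted product of the tower of height $e$ and an Igusa tower. This computes the Jacquet modules, and two things follow by induction.

- The Galois representation determines the last factor of every cuspidal Jacquet module. Only the representations in the theorem have a constant last factor.
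- The cuspidal cohomology of the Igusa tower lies in two degrees, which are separated by weights. Hence each representation occurs in a single degree.

There is therefore no cancellation in the Euler characteristic, and Strauch's local fixed point formula finishes the proof. In place of global geometry we use the basic theory of vector bundles on the Fargues–Fontaine curve and of étale cohomology of diamonds.

**0.4.** — Several of the ideas come from elsewhere. Dividing by a unipotent radical and arguing by induction is Lusztig's method for Coxeter varieties [Lu]. Parabolic quotients of the Lubin–Tate tower are studied through vector bundles in Hansen's appendix to [JLH], which contains Lemma 2.1.1. Igusa towers enter the subject in [HT]. An identification of Lubin–Tate spaces in characteristic $p$ with spaces of extensions appears in [BM+, Theorem H]. We prove the version we need directly, in the limit coordinates of [We]. Lemma 2.3.1 is a form of Boyer's observation [B1] that boundary strata carry no cuspidal cohomology.

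**0.5.** — Section 1 states the results we quote. Section 2 treats the Igusa tower, Section 3 computes the Jacquet modules, and Section 4 proves the theorem. No result first proved in [B2] is used. We do not treat $p$-adic fields, nor the further results of [B2] on monodromy filtrations.

## 1. Reminders and statement of the local theorem

### 1.1. Representations of $G_d$

Fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Parabolic induction and the Jacquet functors $r_{h,e}$ are normalized and refer to upper block triangular subgroups. A *word* of a representation is an irreducible cuspidal subquotient $y_1\boxtimes\dots\boxtimes y_r$ of one of its Jacquet modules.

If an irreducible representation of $G_n$ or $D_n^\times$ has central character $\omega$, define its *exponent* $\epsilon$ by $|\omega(\varpi)|=q^{-n\epsilon}$. Twisting by $\nu^t$ adds $t$ to the exponent.

**1.1.1.** — ([Ze, §2]) Take a finite set of pairwise distinct cuspidal representations, and join $x$ to $x\nu$ whenever both belong to it. The irreducible representations with this cuspidal support correspond bijectively to the orientations of the resulting graph. The words of such a representation are the orderings in which every arrow points to the right, and each occurs once.

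Consider a segment $\Delta=(x_0,\dots,x_{s-1})$ with $x_i=\pi\nu^{i-(s-1)/2}$. Let $\pi_j(\Delta)$ be the representation whose arrows all point towards $x_j$. Then $\pi_0(\Delta)=\mathrm{St}_s(\pi)$, and in general $\pi_j(\Delta)=[\overleftarrow{s-1-j},\overrightarrow{j}]_\pi$. Put $\rho_\Delta=\mathrm{JL}^{-1}(\pi_0(\Delta))$.

For $0<j<s$, the representations $\pi_{j-1}(\Delta)$ and $\pi_j(\Delta)$ are the two constituents of a properly induced representation. So if $\gamma\in G_d$ is regular elliptic and $\delta\in D_d^\times$ has the same characteristic polynomial, the characters satisfy
$$\Theta_{\pi_j(\Delta)}(\gamma)=(-1)^{j+d-1}\Theta_{\rho_\Delta}(\delta).\tag{1}$$

**1.1.2.** — ([BK, 6.2.3, 8.4.1]) Every irreducible cuspidal $y$ of $G_h$ has a *type*. This is an irreducible representation $\lambda$ of $GL_h(\mathfrak o)$ such that the irreducible representations of $G_h$ containing $\lambda$ are exactly the unramified twists of $y$.

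We have $\lambda^{N(\mathfrak o)}=0$ for the unipotent radical $N$ of every proper standard parabolic subgroup. Otherwise Frobenius reciprocity would place $\lambda$ in a properly induced representation.

**1.1.3.** — ([Da, 1.3, 1.5, 1.6]) Over a noetherian ring in which $q$ is invertible, the smooth representations of $G_d$ form a noetherian category, and Jacquet functors preserve admissibility.

### 1.2. The geometric data

Let $k=\overline{\mathbb F}_q$, and let $C$ be the completed algebraic closure of $K$. For $T=\mathrm{Spa}(R,R^+)$ perfectoid over $k$, let $Y_T$ be the punctured open unit disc over $T$ with coordinate $\varpi$. Let $\varphi$ be the Frobenius on coefficients. The Fargues–Fontaine curve is $Y_T/\varphi^{\mathbb Z}$. We use the following facts from [FS, Chapter II and III.4].

- The sections of $\mathcal O(1/d)$ are the solutions of $\varphi^df=\varpi f$. They are the series $\sum_{n\in\mathbb Z}X^{q^{-dn}}\varpi^n$ with $X\in R^{\circ\circ}$, and we identify a section with $X$.
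- We have $\mathrm{Aut}\,\mathcal O(1/d)=D_d^\times$. The map $\tau:X\mapsto X^q$ is a uniformizer $\tau_d$ of $D_d$, with $\tau_d^d=\varpi$.
- Over a geometric point, every bundle is a sum of the stable bundles $\mathcal O(\mu)$, $\mu\in\mathbb Q$. A bundle that is fibrewise isomorphic to $\mathcal O(\mu)$ is so pro-étale locally.
- We have $H^0(\mathcal O)=\underline K$, and classes in $H^1(\mathcal O)$ vanish pro-étale locally.

Over $C$, the inclusion $K\subset C$ defines a divisor $\infty$ on the curve. By [We, §2] (see [BW, §2] for the group actions), the Lubin–Tate tower at infinite level is
$$\mathcal M_d=\{u:\mathcal O^d\to\mathcal O(1/d)\ \mid\ \mathrm{div}(\det u)=\infty\}.$$
The pair $(\gamma,\delta)\in G_d\times D_d^\times$ acts by $u\mapsto\delta u\gamma^{-1}$. An element $w\in W$ acts through the $k$-linear automorphism of $C$ obtained by composing $w$ with a power of Frobenius.

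The space is the disjoint union of its pieces $\mathcal M_d^{(n)}$ of height $n\in\mathbb Z$. The triple $(\gamma,\delta,w)$ shifts the height by the valuation of $\det\gamma^{-1}\cdot\mathrm{Nrd}\,\delta\cdot\mathrm{cl}\,w$, where $\mathrm{cl}$ sends geometric Frobenius elements to uniformizers. An overline on a space denotes its quotient by $\varpi^{\mathbb Z}\subset D_d^\times$.

### 1.3. The cohomological properties

We use the compactly supported cohomology of [Sc], with its base change and Künneth formulas. A group element $\gamma$ acts by $(\gamma^{-1})^*$. For a space $\mathcal Y$ over $C$ with an action of a locally pro-$p$ group, put
$$\mathbf H^i(\mathcal Y)=\varinjlim_U\varprojlim_m H^i_c(\mathcal Y,\mathbb Z/\ell^m)^U,\qquad H^i_c(\mathcal Y)=\mathbf H^i(\mathcal Y)\otimes\overline{\mathbb Q}_\ell .$$
Here $U$ runs over the open pro-$p$ subgroups, and the groups of $U$-invariants will always be finite. For $\mathcal M_d$ we apply this definition to each height, with $U\subset G_d$, and take the direct sum.

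For a smooth representation $V$ of $D_d^\times$, put
$$\mathcal H^j_d(V)=\bigl(H_c^{d-1+j}(\mathcal M_d)\otimes V\bigr)_{D_d^\times}\bigl(\tfrac{d-1}2\bigr).$$
This functor is exact, because $H^*_c(\mathcal M_d)$ is compactly induced from $\mathfrak o_{D_d}^\times$. The grading by height gives
$$\mathcal H^j_d(V\nu^t)=\bigl(\mathcal H^j_d(V)\otimes\nu^t\bigr)(-t),\tag{2}$$
and likewise for every unramified twist. So we may always assume that an irreducible $\rho$ is trivial on $\varpi$, and then replace $\mathcal M_d$ by $\overline{\mathcal M}_d$.

**1.3.1. Theorem** (cuspidal case, [B1, 3.2.4]). *If $\Pi\boxtimes\sigma$ is an irreducible subquotient of $\mathcal H^j_d(\rho)$ and $\Pi$ is cuspidal, then $j=0$ and $\sigma=L(\Pi)^\vee$.*

The next two lemmas are proved in [Mi] for $p$-adic fields. We recall the arguments, which work for $K$.

**1.3.2. Lemma.** *For $\rho$ irreducible, $\mathcal H^j_d(\rho)$ has finite length under $G_d$.*

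*Proof.* It is admissible. So it suffices to show that $\mathbf H=\mathbf H^i(\overline{\mathcal M}_d)^J$ is finitely generated for each open normal pro-$p$ subgroup $J\subset\mathfrak o_{D_d}^\times$.

By the duality of the two towers [FGL], $\overline{\mathcal M}_d/J$ is finite étale over Drinfeld's space $\Omega$. The latter has a locally finite cover by quasi-compact opens, on whose nerve $G_d/\varpi^{\mathbb Z}$ acts with compact open stabilizers and finitely many orbits. Quasi-compact smooth rigid spaces have finite cohomology [Hu]. By the Čech spectral sequence and 1.1.3, $H^i_c(\overline{\mathcal M}_d/J,\mathbb F_\ell)$ is therefore finitely generated, and so is its submodule $\mathbf H/\ell$. Lifts of generators generate $\mathbf H$, by Nakayama's lemma applied to $U$-invariants. ∎

**1.3.3. Lemma.** *For $\gamma$ and $\delta$ as in (1),*
$$\sum_j(-1)^j\Theta_{\mathcal H_d^j(\rho)}(\gamma)=(-1)^{d-1}d\,\Theta_\rho(\delta).$$

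*Proof.* Let $U$ be a small compact open subgroup normalized by $\gamma$, such that $\gamma U$ consists of regular elliptic elements. Let $\delta'\in D_d^\times$ be regular, and let $\gamma'\in G_d$ have the same characteristic polynomial. Strauch's theorems [St, 2.6.8, 3.3.1] hold in any characteristic. They give the trace of $(\gamma,\delta')$ on $\sum_i(-1)^iH^i_c(\overline{\mathcal M}_d)^U$ as
$$d\cdot\#\{x\in G_d/U\varpi^{\mathbb Z}\ \mid\ x^{-1}\gamma'x\in\gamma U\varpi^{\mathbb Z}\}.$$

Multiply by $\Theta_\rho(\delta')$ and average over $\delta'\in D_d^\times/\varpi^{\mathbb Z}$. The trace becomes that of $\gamma$ on $\sum_j(-1)^{d-1+j}\mathcal H^j_d(\rho)^U$. By Weyl's integration formula on both groups, the count becomes $d$ times the mean over $\gamma U$ of the transfer of $\Theta_\rho$. Now shrink $U$. ∎

### 1.4. Statement of the local theorem

**1.4.1. Theorem.** *For every segment $\Delta=(x_0,\dots,x_{s-1})$ of total degree $d$,*
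$$\mathcal H^j_d(\rho_\Delta)\simeq\pi_j(\Delta)\boxtimes L(x_j)^\vee\quad\text{for }0\le j<s,$$
*and $\mathcal H_d^j(\rho_\Delta)=0$ for all other $j$.*

Poincaré duality gives $\mathcal U^{d,d-1-j}(\rho)=\mathcal H^j_d(\rho)^\vee(\frac{1-d}2)$. The automorphism $\gamma\mapsto{}^t\gamma^{-1}$ sends an irreducible representation to its contragredient. Taking $j=s-1-i$, we see that 1.4.1 is the theorem of the introduction.

## 2. Igusa varieties

Fix a decomposition $d=h+e$ with $h,e\ge1$.

### 2.1. Definitions

**2.1.1. Lemma.** *Over a geometric point, $h$ sections of $\mathcal O(1/d)$ that are linearly independent over $K$ span a subbundle $\mathcal O^h$, with quotient $\mathcal O(1/e)$.*

*Proof.* Let $\mathcal E$ be the saturation of their span. It is generically generated by sections, so its slopes are $\ge0$. By stability, $\deg\mathcal E\le h/d<1$. Hence $\mathcal E$ is trivial, and the given sections are a basis of it. The quotient has rank $e$, degree $1$ and positive slopes, so it is $\mathcal O(1/e)$. ∎

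Let $\mathcal I$ be the sheaf over $k$ of exact sequences
$$0\to\mathcal O^h\xrightarrow{\,v\,}\mathcal O(1/d)\xrightarrow{\,\beta\,}\mathcal O(1/e)\to0 .$$
The group $G_h\times D_d^\times\times D_e^\times$ acts by $(v,\beta)\mapsto(\delta v\gamma^{-1},\delta'\beta\delta^{-1})$. By the lemma, $\mathcal I$ is a $D_e^\times$-torsor over the sheaf $\mathcal V$ of fibrewise independent $h$-tuples of sections.

We now describe an algebraic model of $\mathcal I$. Let $S=\mathrm{Spec}\,\mathbb F_q[a_e,\dots,a_{d-1}]$, and let $j:S^\circ\hookrightarrow S$ be the locus $a_e\ne0$. We do not distinguish schemes from their perfections. Let $\varpi$ act on $\mathbb G_a$ over $S$ by
$$\phi=a_e\tau^e+\dots+a_{d-1}\tau^{d-1}+\tau^d .$$
The *Igusa tower* $\mathrm{Ig}\to S^\circ$ classifies two data:

- a basis of the Tate module $\{(x_n)_{n\ge0}\mid x_0=0,\ \phi(x_{n+1})=x_n\}$, which is a local system of rank $h$ over $\mathfrak o$;
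- a series $\alpha=\sum_{i\ge0}\alpha_i\tau^i$ with $\alpha_0$ invertible and $\alpha\phi=\tau^e\alpha$.

The equations for $\alpha$ are $\alpha_0^{q^e-1}=a_e$ and, for $i>0$,
$$\alpha_i^{q^e}-a_e^{q^i}\alpha_i=\text{a linear form in }\alpha_0,\dots,\alpha_{i-1}.$$
These are étale. Thus, over $\mathbb F_{q^e}$, the Igusa tower is a pro-étale torsor under $\Gamma=GL_h(\mathfrak o)\times\mathfrak o_{D_e}^\times$. Let $F$ be its Frobenius endomorphism, which raises all coordinates to the $q$-th power.

Let $\mathbb B$ be the open polydisc, defined by $\mathbb B(R,R^+)=(R^{\circ\circ})^h$. Let $\mathbb B^\circ\subset\mathbb B$ be the locus where $a_e$ is invertible.

### 2.2. The Igusa tower as a space of extensions

**2.2.1. Proposition.** *There is a $\Gamma$-equivariant isomorphism of $\mathrm{Ig}|_{\mathbb B^\circ}$ onto an open and closed subspace $\mathcal I^0\subset\mathcal I$, and $\mathcal I=\coprod_{n\in\mathbb Z}\tau_e^n\mathcal I^0$. Under this isomorphism $F$ acts as $(\tau_d,\tau_e)$.*

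*Proof.* Work over $(R,R^+)$, with its spectral norm. For $a\in\mathbb B(R,R^+)$, the map $\phi$ is additive on $R^{\circ\circ}$. It satisfies $|\phi(z)|\le|z|^q$ and $|\phi(z)-z^{q^d}|\le|a|$. Hence the limits
$$x_n(a,X)=\lim_{m\to\infty}\phi^m\bigl(X^{q^{-d(m+n)}}\bigr)$$
exist. They define an $\mathfrak o$-linear bijection from the sections $X$ of $\mathcal O(1/d)$ to the sequences in $R^{\circ\circ}$ with $\phi(x_{n+1})=x_n$. The inverse is $X=\lim x_n^{q^{dn}}$. Moreover $|x_n(a,X)-x_n(a',X)|\le|a-a'|$.

*The base.* Given sections $X_1,\dots,X_h$, consider the following equation in $a$:
$$\phi(t)=\prod_{c\in\mathbb F_q^h}\Bigl(t-\sum_ic_i\,x_1(a,X_i)\Bigr)^{q^e}.\tag{3}$$
Comparing coefficients puts it in the form $a=\Phi(a)$. For $r<1$ close to $1$, the map $\Phi$ preserves the ball $|a|\le r$, and $|\Phi(a)-\Phi(a')|\le|a-a'|^{q^e}$. So (3) has exactly one solution.

For this solution, all the sequences $x(a,X_i)$ have $x_0=0$, so they lie in the Tate module. At a geometric point with $a_e=0$, the Tate module has rank less than $h$, so the $X_i$ are dependent there. If $a_e$ is invertible, (3) says exactly that these sequences form a basis. Therefore $\mathcal V$ is the space of bases of the Tate module over $\mathbb B^\circ$.

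*The torsor.* Let $\alpha$ be given. Its equations show that each $\alpha_i$ lies in $R^{\circ\circ}$. The series
$$\alpha\phi^m\tau^{-dm}=\tau^{em}\alpha\tau^{-dm}$$
for consecutive values of $m$ differ by coefficients of norm at most $|a|^{q^{em}}$. They therefore converge to a series $\beta=\sum_{i\in\mathbb Z}\beta_i\tau^i$, with
$$\beta(X)=\alpha(x_0(a,X)),\qquad\tau^e\beta=\beta\tau^d .$$

The last relation reads $\beta_i=\beta_{i+h}^{q^e}$, and each $\beta_i$ lies in $R^{\circ\circ}$. So $b_r=\sum_n\beta_{r+dn}\varpi^n$ converges on $Y_T$. The same relation shows that $\sum_{0\le r<d}b_r\varphi^r$ carries the equation $\varphi^d=\varpi$ to the equation $\varphi^e=\varpi$. It is thus a bundle map $\mathcal O(1/d)\to\mathcal O(1/e)$, acting on sections by $\beta$.

This map kills the $X_i$. It is nonzero at each geometric point, because there $X\mapsto x_0(a,X)$ is surjective and $\alpha\ne0$. By 2.1.1 and stability, it identifies $\mathcal O(1/d)/\mathcal O^h$ with $\mathcal O(1/e)$.

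We have obtained an $\mathfrak o_{D_e}^\times$-equivariant map $\mathrm{Ig}|_{\mathbb B^\circ}\to\mathcal I$ over $\mathcal V$, from an $\mathfrak o_{D_e}^\times$-torsor to a $D_e^\times$-torsor. This proves the first assertion. Finally, $F$ sends $(X_i,\beta)$ to $(\tau X_i,\tau\beta\tau^{-1})$. ∎

It follows that $\overline{\mathcal I}$ is the disjoint union of the $d$ spaces $\tau_d^n\mathcal I^0$, $0\le n<d$. Also, $F^{de}$ acts on $\overline{\mathcal I}$ as $\varpi^d\in D_e^\times$.

### 2.3. Cuspidal cohomology

Let $\lambda$ be the type of a cuspidal representation of $G_h$, and let $\theta$ be an irreducible representation of $\mathfrak o_{D_e}^\times$. Let $\mathcal F$ be the lisse sheaf on $S^\circ$ attached to $\xi=\lambda\boxtimes\theta$. It has finite monodromy, so it is pure of weight $0$.

**2.3.1. Lemma.** *The stalk of $Rj_*\mathcal F$ vanishes at every point $z\ne0$ of $(S\setminus S^\circ)(k)$.*

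*Proof.* At $z$, the divisible module $\phi[\varpi^\infty]$ has a connected part of some height $d'$ with $e<d'<d$. Let $A$ be the ring of deformations of this connected part on which $\varpi=0$ and the height stays at least $e$. Let $H$ be the universal deformation over $A$.

By Drinfeld's Serre–Tate theory [Dr, 4.5, 5.4], the completion of $S_k$ at $z$ classifies the extensions of $(K/\mathfrak o)^{d-d'}$ by $H$. It is therefore the formal group $H^{d-d'}$, with ring $A[[w_1,\dots,w_{d-d'}]]$. The splittings of the $\varpi^n$-torsion of the universal extension form the covering $\varpi^n:H^{d-d'}\to H^{d-d'}$. The open set $S^\circ$ and the torsor of series $\alpha$ depend only on $H$, so they are pulled back from $A$.

Choose $n$ such that $\lambda$ factors through $GL_h(\mathfrak o/\varpi^n)$. Let $B_0$ be a connected finite étale cover of the height $e$ locus of $\mathrm{Spec}\,A$ that trivializes both $\theta$ and the Tate module of $H$ modulo $\varpi^n$. Let $B$ be its base change to $A[[w]]$.

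We use that $Rj_*$ commutes with regular base change, by smooth base change and Popescu's theorem. Applied to the completion at $z$, this shows that $(R^*j_*\mathcal F)_z$ is a direct summand of $H^*(B,\mathcal F)$. Applied to $A'\to A'[[w]]$, where $A'$ is the normalization of $A$ in $B_0$, it gives $H^*(B)=H^*(B_0)$.

Now $\varpi^n:B\to B$ is a Galois cover with group $N(\mathfrak o/\varpi^n)$, where $N\subset GL_h$ is the unipotent radical of type $(d'-e,d-d')$. The sheaf $\mathcal F|_B$ is attached to this cover and to $\dim\theta$ copies of $\lambda$. The cover is a map over $B_0$, so it induces a bijection on $H^*(B)$. Hence its group acts trivially on $H^*(B)$, and
$$H^*(B,\mathcal F)=H^*(B)\otimes\lambda^{N(\mathfrak o)}\otimes\theta .$$
This is zero by 1.1.2. ∎

From now on $\mathcal I$ is base changed to $C$, and its cohomology is defined using the group $G_h\times D_e^\times$. The group $W$ acts trivially on this cohomology. Indeed, $W$ acts on $C$ by $k$-linear automorphisms, and the cohomology is obtained by base change from $k$.

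**2.3.2. Proposition.** *Put $E^b(\xi)=\mathrm{Hom}_\Gamma(\xi,H_c^{h+b}(\overline{\mathcal I}))$.*

1. *$E^b(\xi)=0$ unless $b\in\{0,1\}$, and $\dim E^0(\xi)=\dim E^1(\xi)$.*
2. *The Frobenius weights are $\le h-1$ on $E^0(\xi)$ and $\ge h+1$ on $E^1(\xi)$.*

*Proof.* Put $Q^i=(R^ij_*\mathcal F)_0$. The polydisc $\mathbb B_C$ is the tube of $0$ in the constant family $S\times\mathrm{Spec}\,k[[\varpi]]$. We apply three standard results: $Rj_*$ commutes with analytification [Hu, 3.8.1]; the cohomology of a tube is the stalk of nearby cycles [Be, §3]; and complexes on a constant family are locally acyclic [De]. They give
$$H^i(\mathbb B_C^\circ,\mathcal F)=Q^i,$$
compatibly with Frobenius. The same holds for any finite local system, which gives the finiteness required in 1.3. By 2.2.1 and Poincaré duality, $E^b(\xi)$ is a sum of $d$ copies of $(Q^{h-b})^\vee(-h)$.

Since $j$ is affine, $j_!\mathcal F[h]$ and $Rj_*\mathcal F[h]$ are perverse. By 2.3.1 they agree away from the origin. So $Q^i=0$ for $i\ne h-1,h$, and there is an exact sequence of perverse sheaves
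$$0\to Q^{h-1}\to j_!\mathcal F[h]\to Rj_*\mathcal F[h]\to Q^h\to0 .$$

The image of the middle map is the intermediate extension, which is pure of weight $h$ [BBD, 5.3.2]. Its stalk at $0$ in degree $-1$ is $Q^{h-1}$, which therefore has weights $\le h-1$. Its costalk in degree $1$ is $Q^h$, which has weights $\ge h+1$. This proves (2).

Finally, $Rj_*\mathcal F$ and $j_!\mathcal F$ have the same local Euler characteristics [La]. Hence $\dim Q^{h-1}=\dim Q^h$. ∎

For $\rho$ irreducible and trivial on $\varpi$, define an admissible representation of $G_h\times D_e^\times$ by
$$I^b(\rho)=\bigl(H_c^{h+b}(\overline{\mathcal I})\otimes\rho\bigr)_{D_d^\times}\otimes(\nu^{e/2}\boxtimes\nu^{-h/2}).$$

**2.3.3. Corollary.** *Let $y\boxtimes\rho'$ be an irreducible subquotient of $I^b(\rho)$, with $y$ cuspidal. Then either $b=0$ and $\epsilon(\rho')\le-\frac12$, or $b=1$ and $\epsilon(\rho')\ge\frac12$.*

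*Proof.* Take for $\lambda$ a type of $y$, and for $\theta$ a constituent of $\rho'$. Then $E^b(\xi)\ne0$, so $b\in\{0,1\}$. On $E^b(\xi)$, the element $\varpi^d\in D_e^\times$ has an eigenvalue of absolute value $q^{-de(\epsilon(\rho')+h/2)}$. This element acts as the inverse of $(F^{de})^*$, so $h+2\epsilon(\rho')$ is a Frobenius weight of $E^b(\xi)$. Now apply 2.3.2. ∎

## 3. Jacquet modules of the local model

Let $P=(G_h\times G_e)N$ be the stabilizer of $K^h\subset K^d$. Put
$$\mathcal Z=(\mathcal I\times_C\mathcal M_e)/D_e^\times .$$

### 3.1. The quotient by a unipotent radical

**3.1.1. Proposition.** *There is an $N$-torsor $\mathcal M_d\to\mathcal Z$, equivariant for $P\times D_d^\times\times W$.*

*Proof.* The space $\mathcal Z$ classifies pairs $(v,\bar u)$, where $v\in\mathcal V$ and $\bar u:\mathcal O^e\to\mathrm{coker}\,v$ has determinant with divisor $\infty$.

Send $u\in\mathcal M_d$ to $v=u|_{\mathcal O^h}$ and the induced map $\bar u$. This is defined by 2.1.1, and $\det u=\det\bar u$. Conversely, $\bar u$ lifts to $\mathcal O(1/d)$ pro-étale locally, because the obstruction lies in a sum of copies of $H^1(\mathcal O)$. The lifts form a torsor under $\mathrm{Hom}(\mathcal O^e,\mathcal O^h)=N$. ∎

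### 3.2. Computation of the Jacquet modules

**3.2.1. Theorem.** *Let $\rho$ be irreducible and trivial on $\varpi$. As representations of $G_h\times G_e\times W$,*
$$r_{h,e}\,\mathcal H_d^j(\rho)\simeq\bigoplus_b\mathcal H_e^{j-b}\bigl(I^b(\rho)\bigr).$$

*Proof.* We compute $H^*_c(\overline{\mathcal Z})$ in two ways, using the group $G_h\times G_e$ to define it.

*(a) By the Künneth formula.* We have $\overline{\mathcal Z}=(\overline{\mathcal I}\times\mathcal M_e^{(0)})/\mathfrak o_{D_e}^\times$. Fix open pro-$p$ subgroups $U_h\subset G_h$ and $U_e\subset G_e$. Choose an open normal pro-$p$ subgroup $J\subset\mathfrak o_{D_e}^\times$ acting trivially on the finite group $H_c^*(\mathcal M_e^{(0)},\mathbb F_\ell)^{U_e}$. By dévissage, $J$ also acts trivially with coefficients $\mathbb Z/\ell^m$. With these coefficients,
$$R\Gamma_c\bigl((\overline{\mathcal I}\times\mathcal M_e^{(0)})/J\bigr)^{U_h\times U_e}=R\Gamma_c(\overline{\mathcal I})^{U_h\times J}\otimes^LR\Gamma_c(\mathcal M_e^{(0)})^{U_e}.$$

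Both factors are perfect complexes. Pass to the limit in $m$, invert $\ell$, and take invariants under the finite group $\mathfrak o_{D_e}^\times/J$. Letting $U_h$ and $U_e$ shrink, we obtain
$$\bigl(H^*_c(\overline{\mathcal I})\otimes H^*_c(\mathcal M_e)\bigr)_{D_e^\times}\xrightarrow{\ \sim\ }H_c^*(\overline{\mathcal Z}).\tag{4}$$
This map is integration along the fibres of $\overline{\mathcal I}\times\mathcal M_e\to\overline{\mathcal Z}$, for a Haar measure on $D_e^\times$. It therefore commutes with all the other group actions.

*(b) By 3.1.1.* Write $N$ as an increasing union of compact open subgroups $N_r$, which are pro-$p$. Let $f_r:\overline{\mathcal M}_d/N_r\to\overline{\mathcal Z}$ be the étale projection, and put $\Lambda=\mathbb Z/\ell^m$. The trace maps give $\varinjlim_r f_{r!}\Lambda\simeq\Lambda$, as one checks on stalks. Hence integration over $N$ gives
$$H_c^i(\overline{\mathcal M}_d,\Lambda)_N\simeq H^i_c(\overline{\mathcal Z},\Lambda)\otimes\delta_P,\qquad\delta_P=\nu^e\boxtimes\nu^{-h}.\tag{5}$$
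The character $\delta_P$ is the factor by which conjugation scales the Haar measure of $N$.

To pass to the limit in $m$, put $\mathbf H^i=\mathbf H^i(\overline{\mathcal M}_d)$. Apply the exact functor $V\mapsto(V_N)^{U_h\times U_e}$ to
$$0\to\mathbf H^i/\ell^m\to H^i_c(\overline{\mathcal M}_d,\Lambda)\to\mathbf H^{i+1}[\ell^m]\to0 .$$
By 1.1.3, the modules $(\mathbf H^i_N)^{U_h\times U_e}$ are finitely generated over $\mathbb Z_\ell$. So the right-hand terms disappear in the limit, and (5) holds with coefficients $\overline{\mathbb Q}_\ell$.

Now combine (4) and (5), tensor with $\rho$, and take $D_d^\times$-coinvariants. The degrees match because $d-1+j=(h+b)+(e-1+j-b)$. Recall that $W$ acts trivially on $H_c^*(\overline{\mathcal I})$. After normalization there remain the twist $\nu^{e/2}\boxtimes\nu^{-h/2}$ and the Tate twist $(\frac h2)$. By (2) with $t=-h/2$, these are exactly the twists built into $I^b(\rho)$. ∎

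## 4. Proof of the local theorem

We prove 1.4.1 by induction on $d$, and assume that $\rho$ is trivial on $\varpi$. For $e<d$, the induction hypothesis shows that the exact functor $\mathcal H^0_e$ kills no nonzero representation. By 3.2.1 and 1.3.2, each $I^b(\rho)$ therefore has finite length.

### 4.1. Constituents and their degrees

**4.1.1. Proposition.** *Every irreducible subquotient $\Pi\boxtimes\sigma$ of $\mathcal H^j_d(\rho)$ is of the form $\pi_j(\Delta)\boxtimes L(x_j)^\vee$, for some segment $\Delta=(x_0,\dots,x_{s-1})$ with $0\le j<s$.*

*Proof.* If $\Pi$ is cuspidal, this is 1.3.1. That covers the case $d=1$.

Otherwise, let $(y,w)$ be any word of $\Pi$, with first letter $y$ cuspidal on $G_h$. By 3.2.1 and induction, there are an integer $b$ and a segment $\Delta'$ such that:

- $y\boxtimes\rho_{\Delta'}$ is a subquotient of $I^b(\rho)$;
- $w$ is a word of $\pi_{j-b}(\Delta')$;
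- $\sigma=L(x)^\vee$, where $x$ is the last letter of $w$.

Since $L$ is injective, the third property shows that *all words of $\Pi$ end in the same letter*.

We next locate $y$. The element $\varpi$ acts trivially on $\Pi$, so $h\epsilon(y)+e\epsilon(\rho_{\Delta'})=0$. By 2.3.3, $b\in\{0,1\}$ and
$$(-1)^b\bigl(\epsilon(y)-\epsilon(\rho_{\Delta'})\bigr)\ge\frac d{2h}.\tag{6}$$
Suppose that $y$ is a twist of the members of $\Delta'$ by a power of $\nu$. Then $d=sh$, where $s-1$ is the length of $\Delta'$. The exponents of the members of $\Delta'$ lie within $(s-2)/2$ of $\epsilon(\rho_{\Delta'})$. So (6) places $y$ strictly above $\Delta'$ if $b=0$, and strictly below it if $b=1$.

In all cases $y\notin\Delta'$, so 1.1.1 applies to $\Pi$. If $y$ were an isolated vertex of the graph, some word of $\Pi$ would end in $y$, and we have excluded this. Hence $\Delta=\Delta'\cup\{y\}$ is a segment, with $y=x_{s-1}$ if $b=0$ and $y=x_0$ if $b=1$.

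In either case $(y,w)$ is a word of $\pi_j(\Delta)$. By 1.1.1, $\Pi=\pi_j(\Delta)$, and its last letter is $x=x_j$. ∎

### 4.2. The alternating sum

Let $m_j(\Delta)$ be the multiplicity of $\pi_j(\Delta)\boxtimes L(x_j)^\vee$ in $\mathcal H_d^j(\rho)$. Let $g_\Delta=\dim L(x_j)$. By 4.1.1, formula (1) and 1.3.3,
$$\sum_\Delta g_\Delta\Bigl(\sum_jm_j(\Delta)\Bigr)\Theta_{\rho_\Delta}=d\,\Theta_\rho$$
on the regular elements of $D_d^\times$. These elements are dense, and the sum is finite by 1.3.2.

By linear independence of characters, and because the $m_j(\Delta)$ are nonnegative, only the segment $\Delta$ with $\rho=\rho_\Delta$ occurs. Write $d=sg$ and $m_j=m_j(\Delta)$ for this segment. Then
$$m_0+\dots+m_{s-1}=s.\tag{7}$$

### 4.3. Multiplicities

It remains to show that every $m_j$ equals $1$. For $s=1$ this is (7).

Let $s\ge2$ and take $h=g$. Put $\Delta^-=(x_0,\dots,x_{s-2})$ and $\Delta^+=(x_1,\dots,x_{s-1})$. Let $c_0$ be the multiplicity of $x_{s-1}\boxtimes\rho_{\Delta^-}$ in $I^0(\rho)$, and let $c_1$ be that of $x_0\boxtimes\rho_{\Delta^+}$ in $I^1(\rho)$.

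By 1.1.1, the module $r_{g,d-g}\,\pi_j(\Delta)$ contains $x_{s-1}\boxtimes\pi_j(\Delta^-)$ once if $j\le s-2$. It contains $x_0\boxtimes\pi_{j-1}(\Delta^+)$ once if $j\ge1$. Counting these constituents on both sides of 3.2.1 gives
$$m_j=c_0\quad(j\le s-2),\qquad m_j=c_1\quad(j\ge1).$$
If $s\ge3$, the two ranges overlap. All the $m_j$ are then equal, and (7) shows that they equal $1$.

Let $s=2$. By (7), it suffices to show that $m_b\ne0$ implies $m_{1-b}\ne0$, for $b\in\{0,1\}$. Let $\lambda$ be a type of $\pi$, and let $\theta$ be a constituent of $\mathrm{JL}^{-1}(\pi)$ under $\mathfrak o_{D_g}^\times$. Put $\xi=\lambda\boxtimes\theta$.

If $m_b=c_b\ne0$, then $E^b(\xi)\ne0$, and so $E^{1-b}(\xi)\ne0$ by 2.3.2. Hence, for some irreducible representation $\rho_1$ of $D_d^\times/\varpi^{\mathbb Z}$, the module $I^{1-b}(\rho_1)$ has a subquotient $y\boxtimes\rho'$ containing $\xi$. Both $y$ and $\mathrm{JL}(\rho')$ are then unramified twists of $\pi$.

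By 3.2.1, $(y,\mathrm{JL}(\rho'))$ is a word of $\mathcal H^{1-b}_d(\rho_1)$. By 4.2 applied to $\rho_1$, these two letters form the segment of $\rho_1$. So $\rho_1$ is an unramified twist of $\rho$, and (2) gives $\mathcal H_d^{1-b}(\rho)\ne0$. That is, $m_{1-b}\ne0$.

Thus, for $0\le j<s$, the representation $\mathcal H^j_d(\rho_\Delta)$ has the single constituent $\pi_j(\Delta)\boxtimes L(x_j)^\vee$, with multiplicity one. It vanishes for all other $j$. This proves Theorem 1.4.1. ∎
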